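\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of the $L^p$ Bounds for Maximal Averages Along One-variable Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bateman proved that the maximal operator over rectangles of a fixed width, each aligned with a one-variable vector field on a fraction $\delta$ of its area, has norm $O(1/\delta)$ on $L^p(\R^2)$ for every $p>1$. We derive this theorem, with the bound $O(\delta^{-1/p})$, from H\"older's inequality, one greedy selection, and the Hardy--Littlewood maximal theorem on the line.
\end{abstract}

\section{Introduction}

In their work on the Hilbert transform along a vector field, Lacey and Li [LL1] conjectured $L^p$ bounds, with $p<2$, for a maximal operator built from rectangles that follow the field. Bateman [B1] proved these bounds for all $p>1$ when the field depends on one variable. This note gives a shorter proof of his theorem.

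Let $v(x,y)=(1,u(x))$, where $u\colon\R\to[0,1]$ is measurable. A rectangle $R$ has length $L(R)$ and width $W(R)\le L(R)$, and its long side has slope $s(R)$. Let $EX(R)$ be the interval with center $s(R)$ and length $W(R)/L(R)$, and put
\[
V(R)=\{(x,y)\in R\colon u(x)\in EX(R)\}.
\]
Given $w>0$ and $0<\delta\le1$, the rectangles of interest are
\[
\mathcal R=\{R\colon W(R)=w \text{ and } |V(R)|\ge\delta|R|\}.
\]
For any collection $\mathcal S$ of rectangles we write
\[
M_{\mathcal S}f(z)=\sup_{z\in R\in\mathcal S}\frac1{|R|}\int_R|f|,
\]
an empty supremum being $0$.

\begin{thm}[Bateman]\label{main}
For each $1<p<\infty$ there is a constant $C_p$, independent of $v$, $w$ and $\delta$, such that
\[
\|M_{\mathcal R}f\|_p\le C_p\,\delta^{-1/p}\|f\|_p\qquad\text{for all } f\in L^p(\R^2).
\]
\end{thm}

This contains the main theorem of [B1].\footnote{The condition $W(R)=w$ is missing from the display just before that theorem, but it is stated in the abstract of [B1] and used throughout the proof.} There $u$ is defined only on $[0,1]$, lengths are at most $1$, and the stated bound is $C_p/\delta$. Extending $u$ by zero and allowing all lengths can only enlarge $\mathcal R$, and $\delta^{-1/p}\le1/\delta$. The case $p=\infty$ is trivial.

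The only maximal estimate we assume is the Hardy--Littlewood theorem: the operator $M\varphi(x)=\sup_{I\ni x}|I|^{-1}\int_I|\varphi|$, with the supremum taken over intervals, is bounded on $L^q(\R)$ for $q>1$. Section \ref{reductions} replaces each rectangle by two subsets of the $x$-axis, and Section \ref{mainproof} proves the theorem.

\subsection{Earlier work}

The proof in [B1] discretizes the slopes, passes to dyadic grids, and establishes a covering lemma of C\'ordoba--Fefferman type. The overlap of the selected rectangles is compared, by a combinatorial injection, with a counting function that comes from a second, inductive selection of slopes. This function is controlled through a Carleson condition, $\mathbf{BMO}$, and the John--Nirenberg theorem. The outcome is a weak type estimate, from which the power $\delta^{-1/p}$ also follows by interpolation. The same argument is reused in [B3] and adapted in [G]. In [B2] Bateman obtains the essentially sharp dependence on $\delta$ by a longer argument, relying on [B1] for $p<2$. The weak $L^2$ estimate of Lacey and Li [LL2], which allows arbitrary widths, has streamlined proofs in [BT] and [DGTZ]; these do not reach $p<2$.

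Our proof never estimates the overlap of a family of rectangles, and it needs no discretization, no $\mathbf{BMO}$, and no passage from weak to strong type. Its ingredients have precedents. The selection is that of the density lemma of Lacey and Thiele [LT], in the form used for one-variable fields in [BT, Section 3]. Grouping rectangles under a longer one of compatible slope appears in [B1], and treating such a group as having a single direction appears in [B2]. The factorization \eqref{factor} is of the kind used to interpolate mixed norm spaces [BP]. What we have not found elsewhere is the use of this factorization, together with Lemma \ref{key}, to replace the covering lemma.

\section{Reductions}\label{reductions}

It suffices to bound $M_{\mathcal S}$ uniformly over finite collections $\mathcal S\subseteq\mathcal R$. Indeed, take the rectangles to be open. (By the Lebesgue density theorem, this changes any union of rectangles only by a null set.) For each rational $t>0$, the set $\{M_{\mathcal R}f>t\}$ is the union of countably many rectangles of $\mathcal R$ on which $|f|$ has average greater than $t$. So a countable subcollection realizes $M_{\mathcal R}f$, and monotone convergence applies.

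Let $R\in\mathcal R$ have center $(x_R,y_R)$. We associate to it the sets
\[
I(R)=[x_R-L(R),\,x_R+L(R)],\qquad E(R)=\{x\in I(R)\colon u(x)\in EX(R)\}.
\]
The interval $EX(R)$ meets $[0,1]$ and has length at most $1$, so $|s(R)|\le\frac32$. Hence $\frac w2\sqrt{1+s(R)^2}\le w$, and
\begin{equation}\label{strip}
R\subseteq\{(x,y)\colon x\in I(R),\ |y-y_R-s(R)(x-x_R)|\le w\}.
\end{equation}
In particular, vertical sections of $R$ have length at most $2w$. Since $|R|=\frac w2|I(R)|$, every function $\varphi\ge0$ of $x$ alone satisfies
\begin{equation}\label{project}
\frac1{|R|}\int_R\varphi(x)\,dx\,dy\le\frac4{|I(R)|}\int_{I(R)}\varphi(x)\,dx.
\end{equation}
Taking $\varphi=\chi_{E(R)}$ gives
\begin{equation}\label{dense}
|E(R)|\ge\frac\delta4|I(R)|.
\end{equation}

\section{Proof of main theorem}\label{mainproof}

We state one lemma, deduce Theorem \ref{main} from it, and then prove it.

\subsection{Notation}

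Fix $1<p<\infty$ and set
\[
q=\frac{p+1}2,\qquad\text{so that } q>1 \text{ and } p=q+(q-1).
\]
Constants implied by $\lesssim$ depend only on $p$. We write $\av{g}_A$ for the average of $g$ over $A$, and $3I$ for the concentric triple of an interval $I$.

\subsection{Statement of Key Lemma}

\begin{lemma}\label{key}
Let $\mathcal S\subseteq\mathcal R$ be finite, and let $\Omega=\bigcup_{R\in\mathcal S}I(R)$. If $h\ge0$ is measurable on $\R^2$ and $\sigma(x)=\int h(x,y)^q\,dy$, then
\[
\int_{\R^2}(M_{\mathcal S}h)^q\lesssim\frac1\delta\int_\Omega M\sigma(x)\,dx.
\]
\end{lemma}

The lemma would give an $L^q$ bound at once if $M$ were bounded on $L^1$. To get around this, we apply it to a factor $h$ of $f$ for which $\sigma$ belongs to $L^q$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal S\subseteq\mathcal R$ be finite and let $0\le f\in L^p$. Put
\[
\sigma(x)=\Big(\int f(x,y)^p\,dy\Big)^{1/q},\qquad\text{so that}\quad \int\sigma^q=\|f\|_p^p.
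\]
After changing $f$ on a null set, we may assume that $\sigma$ is finite and that $f(x,y)=0$ whenever $\sigma(x)=0$. Define $h\ge0$ by
\begin{equation}\label{factor}
f(x,y)^p=h(x,y)^q\,\sigma(x)^{q-1},
\end{equation}
with $h=0$ where $\sigma=0$. Integrating in $y$ shows that $\int h(x,y)^q\,dy=\sigma(x)$, as in Lemma \ref{key}.

For $R\in\mathcal S$, H\"older's inequality with exponents $\frac pq$ and $\frac p{q-1}$, followed by \eqref{project}, gives
\[
\av{f}_R^p\le\av{h}_R^q\,\av{\sigma}_R^{q-1}\lesssim\av{h}_R^q\,\av{\sigma}_{I(R)}^{q-1}
=(q-1)\int_0^{\av{\sigma}_{I(R)}}\av{h}_R^q\,\lambda^{q-2}\,d\lambda.
\]
Therefore, with $\mathcal S_\lambda=\{R\in\mathcal S\colon\av{\sigma}_{I(R)}>\lambda\}$, we have the pointwise bound
\[
(M_{\mathcal S}f)^p\lesssim\int_0^\infty(M_{\mathcal S_\lambda}h)^q\,\lambda^{q-2}\,d\lambda.
\]
If $R\in\mathcal S_\lambda$, then $I(R)\subseteq\{M\sigma>\lambda\}$. So Lemma \ref{key}, Fubini's theorem and the Hardy--Littlewood theorem yield
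\begin{align*}
\int_{\R^2}(M_{\mathcal S}f)^p
&\lesssim\frac1\delta\int_0^\infty\lambda^{q-2}\int_{\{M\sigma>\lambda\}}M\sigma(x)\,dx\,d\lambda\\
&=\frac1{\delta(q-1)}\int(M\sigma)^q
\lesssim\frac1\delta\int\sigma^q=\frac1\delta\|f\|_p^p.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Key Lemma}

\subsubsection{Selection Procedure}

Choose a longest rectangle $R_1\in\mathcal S$, and discard every $R$ for which $E(R)$ meets $E(R_1)$. This includes $R_1$ itself, by \eqref{dense}. Repeat with the remaining rectangles until none is left. Call the chosen rectangles $R_1,\dots,R_n$, and abbreviate $I_j=I(R_j)$, $E_j=E(R_j)$, $s_j=s(R_j)$. The sets $E_j$ are disjoint subsets of $\Omega$.

Suppose $R$ is discarded at step $j$. Then $L(R)\le L(R_j)$, and there is a point $x\in I(R)\cap I_j$ with $u(x)\in EX(R)\cap EX(R_j)$. Since both rectangles have width $w$,
\[
I(R)\subseteq3I_j\qquad\text{and}\qquad|s(R)-s_j|\le\frac w{2L(R)}+\frac w{2L(R_j)}\le\frac w{L(R)}.
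\]
Together with \eqref{strip}, this places $R$ inside the parallelogram
\begin{equation}\label{para}
\{(x,y)\colon x\in I(R),\ |y-y_R-s_j(x-x_R)|\le2w\},
\end{equation}
which has area $8|R|$ and lies in the strip $3I_j\times\R$.

\subsubsection{Estimates on Strips}

Let $M_j$ be the maximal operator over all parallelograms with two vertical sides and two sides of slope $s_j$. The area-preserving shear $(x,y)\mapsto(x,y-s_jx)$ turns these into axis-parallel rectangles, and averages over such rectangles are dominated by applying $M$ in each variable in turn. Thus $M_j$ is bounded on $L^q(\R^2)$, with a bound depending only on $q$. By \eqref{para},
\[
M_{\mathcal S}h\le8\max_jM_j(h\chi_{3I_j\times\R}),
\]
and consequently
\[
\int_{\R^2}(M_{\mathcal S}h)^q\lesssim\sum_j\int_{3I_j\times\R}h^q=\sum_j3|I_j|\,\av{\sigma}_{3I_j}.
\]
Now $|I_j|\le4|E_j|/\delta$ by \eqref{dense}, and $\av{\sigma}_{3I_j}\le M\sigma$ at every point of $E_j$. Because the $E_j$ are disjoint, the last sum is at most
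\[
\frac{12}\delta\sum_j\int_{E_j}M\sigma\le\frac{12}\delta\int_\Omega M\sigma.
\]
This proves Lemma \ref{key}, and with it Theorem \ref{main}. \qed

\end{document}
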